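# Steering and Pinning Nonlinear Networks by a Single Controller at Any Coupling Strength

Claude

*Autonomous unpublished manuscript*

*Abstract*—We determine exactly which states one controller can reach in a diffusively coupled network of Lorenz, Chen or Rössler oscillators, or of polynomial systems from an open class in each even degree. The graph may be directed and weighted, and the coupling may be arbitrarily weak. One state can be steered to another, in any prescribed time, if and only if the two have the same balanced synchrony pattern. It follows that pinning needs no lower bound on the coupling strength. For Lorenz and Chen nodes, one fixed open-loop signal pins all rooted networks from all initial states, outside a set of times of arbitrarily small measure.

## I. INTRODUCTION

NEURONS, lasers and electronic circuits are often modeled as identical oscillators on the vertices of a graph. Usually very few of them can be actuated. With one actuated node, the model is

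$$\dot x_i=f(x_i)+c\sum_{j=1}^m a_{ij}x_j+\delta_{i1}u(t),\qquad i=1,\dots,m. \tag{1}$$

Here $x_i,u\in\mathbb R^n$ and $c>0$. The matrix $A=(a_{ij})$ has zero row sums and nonnegative off-diagonal entries, and $a_{ij}>0$ represents an edge from $j$ to $i$. Throughout, node 1 is a *root*: every node can be reached from it along edges. Otherwise some nodes would not feel the input at all.

The network is *pinned* to a solution $s(t)$ of $\dot s=f(s)$ if $x_i(t)-s(t)\to0$ for all $i$. Chen, Liu and Lu [1] proved, under a one-sided Lipschitz condition, that the feedback $u=-c\varepsilon(x_1-s)$ achieves this when $c$ is large. They asked how small $c$ can be made, and they stressed the case of unknown topology. Other spectral criteria [2], [3] also need a positive threshold for $c$ when the target is unstable.

Behind this lies the controllability problem for nonlinear networks, for which general necessary and sufficient conditions are lacking [4]. For linear nodes, symmetries and almost equitable partitions obstruct controllability [5], [6], but there are further obstructions [7]. For nonlinear nodes, the symmetry obstruction was studied in [8], [9], and the associated invariant subspaces in [10]. Flatness has recently been applied [11], [12]. Near a synchronous equilibrium, however, it requires the Kalman rank condition on the coupling [11].

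Two positive results are close to ours. Cuneo and Eckmann [13] give sufficient conditions for the Lie bracket condition in polynomial Hamiltonian networks. Agrachev and Kazandjian [14] steer finitely many uncoupled copies of a generic incompressible flow on $\mathbb T^2$ or $\mathbb T^3$. There, every copy receives the input directly, and the time cannot be bounded in advance.

This leaves the following question: **with the graph and the coupling strength fixed, exactly what can a single controller do to a nonlinear network?**

We answer it for three types of nodes. Write $P$ for the top-degree homogeneous part of $f$.

* **Type L:** $f(p,q,r)=(\sigma(q-p),\ \rho p+\gamma q-pr,\ pq-\beta r)$ with $\sigma\ne0$. This includes the Lorenz, Chen and Lü systems.
* **Type R:** the Rössler system $f(p,q,r)=(-q-r,\ p+\gamma q,\ \nu+r(p-\mu))$, with any parameters.
* **Type N:** any polynomial field of even degree $d\ge2$ on $\mathbb R^n$, $n\ge2$, such that
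  * (N1) $\eta^\top P$ takes both signs for every $\eta\neq0$;
  * (N2) the matrices $DP(\xi)$ generate the Lie algebra $\mathfrak{gl}_n$ (for $d=2$, $\mathfrak{sl}_n$ is also allowed);
  * (N3) $\xi$ and $P(\xi)$ are linearly independent for some $\xi$.

Our method is Lie saturation, due to Jurdjevic and Kupka [15] and developed for fluids by Agrachev and Sarychev [16]. We also use polynomial shears, in the spirit of Andersén and Lempert [17]. The main new step is to carry the saturation through an arbitrary coupling matrix.

Section II shows that the controller can apply a large family of transformations to all nodes at once. Section III determines the reachable sets. Sections IV and V treat weak coupling and unknown topology. Section VI gives examples, and Sections VII and VIII close the paper.

## II. MOVE ALL NODES TOGETHER BY A SINGLE CONTROLLER

In all proofs we absorb $c$ into $A$. For a field $g$ on $\mathbb R^n$, put $\hat g(x)=(g(x_1),\dots,g(x_m))$. For $v\in\mathbb R^m$ and $\xi\in\mathbb R^n$, put $v\otimes\xi=(v_1\xi,\dots,v_m\xi)$. Then (1) reads

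$$\dot x=F(x)+e_1\otimes u,\qquad F(x)=\hat f(x)+Ax,$$

where $A$ acts on the node index. Open-loop inputs are piecewise constant. Products of vectors in $\mathbb R^m$ or $\mathbb C^m$ are entrywise.

We write $[X,Y]=DY\,X-DX\,Y$, $h^*X=(Dh)^{-1}X\circ h$, and $e^{tX}$ for the local flow. Limits and $O(\cdot)$ estimates of polynomial fields refer to their coefficients, with bounded degree.

Let $X$ be a polynomial field on $\mathbb R^{mn}$ and let $\tau\ge0$. The pair $(\tau,X)$ is *admissible* if the following holds. For all $t,\epsilon>0$ and every compact $K$ in the domain of $e^{tX}$, some input of duration within $\epsilon$ of $\tau t$ has a solution map that is defined on $K$ and is $\epsilon$-close to $e^{tX}$ there.

We call $X$ *forward* if $(0,X)$ is admissible, and *fast* if both $X$ and $-X$ are forward. A *fast map* is a product of flows of fast affine fields. The next proposition collects the standard saturation rules.

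*Proposition 1:*

(a) The pair $(1,F)$ is admissible, and every $e_1\otimes\xi$ is fast.

(b) Admissible pairs form a convex cone closed under limits. Fast fields form a Lie algebra.

(c) If $(\tau,X)$ is admissible and $h$ is a fast map, then $(\tau,h^*X)$ is admissible.

(d) A forward field with periodic flow is fast.

*Proof:* Positive scaling preserves admissibility. So do limits, by continuous dependence of flows on coefficients. Constant inputs give $(1,F)$ and $(\epsilon,\epsilon F+e_1\otimes\xi)$, which proves (a).

Approximations on compact sets can be composed, and their durations add. Hence (b) follows from the Trotter and commutator product formulas, which converge uniformly on compact subsets of the domain of the limit flow. Part (c) follows from $e^{th^*X}=h^{-1}e^{tX}h$. In (d), $e^{-tX}=e^{t'X}$ for some $t'>0$. ∎

We shall use two consequences repeatedly.

* (S1) If $h_k$ are fast maps, $Z_k$ are fast fields and $\epsilon_k\downarrow0$, then any limit of $\epsilon_k(h_k^*F-Z_k)$ is forward.
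* (S2) Let $f$ be quadratic. If a constant field $e$ and the constant field $\hat P(e)$ are fast, then $[e,F]$ is fast.

For (S2), apply (S1) to $F(x+te)=F+t[e,F]+t^2\hat P(e)$ as $t\to\pm\infty$.

Put $\mathcal V=\operatorname{span}\{A^ke_1:k\ge0\}$. The matrices $e^{tA}$ are stochastic, and the first column of $e^A$ is positive because node 1 is a root. By Doeblin's argument,

$$\omega=\lim_{t\to\infty}e^{tA}e_1\in\mathcal V \tag{2}$$

exists and is a positive multiple of $\mathbf 1=(1,\dots,1)^\top$.

*Proposition 2:* For nodes of type L, R or N, every field $\mathbf 1\otimes\xi$ is fast.

The three cases are proved in Subsections A–C.

### A. Translate a Network of Lorenz-Type Nodes

Shifting $r$ by $\rho$ at all nodes removes the term $\rho p$ and adds a constant to the third equation. We use these coordinates for type L from now on.

Collect the node coordinates into vectors $p,q,r\in\mathbb R^m$. Put $\zeta=q+\mathrm ir$, and write fields as pairs $(\dot p,\dot\zeta)$. For real $v$,

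$$\begin{aligned}
[(v,0),F]&=((A-\sigma)v,\ \mathrm iv\zeta)=:K_v,\\
[(0,v),F]&=(\sigma v,\ (A+\gamma)v+\mathrm ivp),\\
[(0,\mathrm iv),F]&=(0,\ \mathrm i(A-\beta)v-vp).
\end{aligned}\tag{3}$$

The quadratic part $\hat P$ vanishes at each of these three constant fields.

We first show that $K_v$ is fast for all $v\in\mathcal V$. Suppose that $(v,\mathrm i\theta\zeta)$ is fast for some $\theta\in\mathbb R^m$. Its flow is $h_t(p,\zeta)=(p+tv,e^{\mathrm it\theta}\zeta)$. The translation changes $F$ into $F+tK_v$. The rotation fixes $K_v$ and keeps the coefficients of $F$ bounded. Thus $h_t^*F=tK_v+O(1)$, and $K_v$ is fast by (S1). The field $K_v$ again has the assumed form, with $(A-\sigma)v$ in place of $v$. Induction from $v=e_1$, $\theta=0$ proves the claim.

Let $\mathcal R$ be the closed real algebra generated by $\mathrm i\mathcal V$. It contains $\mathrm i\omega$, hence $\mathbf 1$ and $\mathrm i\mathbf 1$. So it is a complex algebra containing $\mathcal V$. For $v'\in\mathcal V$ and $w,w'\in\mathbb C^m$,

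$$[K_{v'},(0,w+w'p)]=\big(0,\ w'(A-\sigma)v'-\mathrm iv'(w+w'p)\big). \tag{4}$$

Now suppose that $v\in\mathcal V$ and that $(0,v)$ is fast. Define

$$\mathcal M=\{w+w'p:\ w'\in v\mathcal R,\ (0,w+w'p)\text{ is fast}\}.$$

Formula (4) with $w'=0$ gives $v\mathcal R\subset\mathcal M$. The full formula then shows that $\mathcal M$ is an $\mathcal R$-module.

By (S2) and the last line of (3), $\mathrm iAv-vp\in\mathcal M$. Multiply by $v$. Since $\mathrm ivAv\in v\mathcal R$, we obtain $v^2p\in\mathcal M$. The vector $v$ is a limit of vectors $v^2\phi(v)$ with $\phi$ a polynomial. Hence $vp\in\mathcal M$, and therefore $Av\in\mathcal M$.

By induction from $e_1$, the field $(0,v)$ is fast for every $v\in\mathcal V$. Taking $v=\omega$ above shows that $(0,\mathbf 1)$, $(0,\mathrm i\mathbf 1)$ and $(0,\mathrm ip)$ are fast. The second line of (3) with $v=\mathbf 1$ then gives $(\mathbf 1,0)$. ∎

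### B. Translate a Network of Rössler Nodes

Write fields as triples $(\dot p,\dot q,\dot r)$. For a constant field $e=(e^1,e^2,e^3)$,

$$G_e:=[e,F]=\big(Ae^1-e^2-e^3,\ \ e^1+(A+\gamma)e^2,\ \ (A-\mu)e^3+e^3p+e^1r\big).$$

By (S2), $G_e$ is fast whenever $e$ is fast and $e^1e^3=0$.

Suppose that $(0,v,0)$ and $(0,0,v)$ are fast, and put $\alpha=Av$. We show that $(v,0,0)$, $(0,\alpha,0)$ and $(0,0,\alpha)$ are fast. Since $\mathbf 1\in\mathcal V$, induction from $v=e_1$ then completes the proof.

From $G_{(0,v,0)}$ and $G_{(0,0,v)}$ we obtain the fast fields

$$e=(-v,\alpha,0),\qquad Y=(-v,0,\alpha+vp).$$

Thus $G_e=(-2\alpha,*,-vr)$ is fast, where $*$ stands for a constant vector. For any $X=(*,*,w+w'p)$,

$$[G_e,X]=\big(0,\ 0,\ v(w+w'p)-2\alpha w'\big). \tag{5}$$

Let $\mathcal M$ now be the space of all $w+w'p$ for which $(0,0,w+w'p)$ is fast. The operator in (5) preserves $\mathcal M$. It is the sum of two commuting operators: multiplication by $v$, and the nilpotent map $w+w'p\mapsto-2\alpha w'$. By the Jordan decomposition, each is a polynomial in their sum, so each preserves $\mathcal M$. In particular, $\mathcal M$ is stable under multiplication by any function of $v$, such as the indicator $\chi$ of $\{i:v_i\ne0\}$.

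Taking $X=Y$ gives $v^2p-\alpha v\in\mathcal M$. The nilpotent map gives $\alpha v^2\in\mathcal M$. Hence $\chi\alpha$, $\alpha v$, $v^2p$ and $vp$ all lie in $\mathcal M$. It follows that

$$e'=Y-(0,0,vp)-e=(0,-\alpha,\alpha)$$

is fast.

Put $\alpha_0=(\mathbf 1-\chi)\alpha$. Multiplying (5) by $\mathbf 1-\chi$ shows that $\alpha_0w'\in\mathcal M$ whenever $X$ is fast. The choice $X=G_{e'}$ gives $\alpha_0^2\in\mathcal M$. The choices $X=G_{(0,0,\alpha_0^k)}$ then give all higher powers. The span of these powers contains $\alpha_0$, so $\alpha=\chi\alpha+\alpha_0\in\mathcal M$. Finally, $e'$ yields $(0,\alpha,0)$ and $e$ yields $(v,0,0)$. ∎

### C. Translate a Network of Nondegenerate Polynomial Nodes

Let $U$ be the space of all $v$ such that $v\otimes\xi$ is fast for every $\xi$. If $v\otimes\xi$ is fast, then $v^d\otimes P(\xi)$ is forward by (S1). By (N1), the values of $P$ generate $\mathbb R^n$ as a convex cone. Hence $v\in U$ implies $v^d\in U$.

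If also $v\ge0$, the span of $v,v^d,v^{d^2},\dots$ contains the indicator of the support of $v$. This holds because generalized Vandermonde matrices with distinct positive nodes are nonsingular.

Choose a maximal set $C\ni1$ whose indicator $1_C$ is in $U$, and suppose that it misses some node. Write $x=(x',x'')$ for the nodes inside and outside $C$, and split $A$ into the corresponding blocks $A_{kl}$. The vector $w=A_{21}\mathbf 1$ is nonnegative, and it is nonzero because node 1 is a root. Extend it by zero on $C$. To contradict maximality, it suffices to show that $w\in U$ or $w^2\in U$.

Matrices of size $n$ will act on $x'$ node by node. We need the following observation.

(†) *Suppose $(Mx',0)$ is fast for all $M\in\mathfrak{sl}_n$. Then every forward field $(Y(x''),0)$ is fast.*

Indeed, pull the field back by the diagonal sign matrices of determinant one, acting on $x'$. The resulting forward fields sum to zero.

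*Case $d\ge4$.* We have

$$F(x+t1_C\otimes\xi)=1_C\otimes f(t\xi)+t^{d-1}(DP(\xi)x',0)+O(|t|^{d-2}).$$

The first term is fast and $d-1$ is odd. By (S1) and (N2), $(Mx',0)$ is fast for every matrix $M$.

Pulling $F$ back by $x'\mapsto\delta x'+\mathbf 1\otimes\xi$ gives

$$\delta^{-1}(Y(x''),0)+\big(Df(\xi)x'+A_{11}x',\ \hat f(x'')+A_{22}x''+w\otimes\xi\big)+O(\delta),$$

with $Y$ independent of $\delta$. By (S1) and (†), $(Y,0)$ is fast. Subtract that term and $(Df(\xi)x',0)$, and let $\delta\downarrow0$. We obtain an admissible pair $(1,F_0+w\otimes\xi)$ with $F_0$ independent of $\xi$. Replace $\xi$ by $t\xi$, divide by $t$, and let $t\to\infty$. This shows $w\in U$.

*Case $d=2$.* By (S2), for each $\xi$ there is a fast field

$$(DP(\xi)x'+\text{const},\ w\otimes\xi). \tag{6}$$

By (N2), iterated brackets of these fields span a Lie algebra of fields $(Mx'+\text{const},0)$ in which $M$ ranges over $\mathfrak{sl}_n$. By Levi's theorem, it contains a subalgebra projecting bijectively onto $\mathfrak{sl}_n$. By Weyl's complete reducibility theorem, the affine fields in this subalgebra have a common zero. Take that zero as the origin for $x'$. This does not change the quadratic part of $F$.

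Now $(Mx',0)$ is fast for $M\in\mathfrak{sl}_n$. Subtract the traceless part from (6), and average over the sign matrices. We find that

$$(\kappa x',\ w\otimes\xi),\qquad\kappa=\operatorname{tr}DP(\xi)/n,$$

is fast.

We claim that $w^2\otimes P(\xi)$ is forward. If $\kappa=0$, this follows from (S1) as before. Otherwise, since $P$ is even, we may assume $\kappa<0$. The flow $h_t$ of the last field gives, as $t\to\infty$,

$$h_t^*F=e^{-\kappa t}(Y_0(x'')+tY_1,\ 0)+t^2w^2\otimes P(\xi)+O(t),$$

with $Y_1$ constant. By (S1) and (†), first $(Y_1,0)$ and then $(Y_0,0)$ are fast. Subtracting the exponential term and dividing by $t^2$ proves the claim. By (N1), $w^2\in U$. ∎

### D. From Translations to Arbitrary Motions

Call a field $g$ on $\mathbb R^n$ fast (or forward) if $\hat g$ is. A *shear* is a field $\phi(x)^k\xi$, where $\phi$ is a linear form with $\phi(\xi)=0$.

*Theorem 1:* Let the nodes be of type L, R or N. At any finitely many distinct points of $\mathbb R^n$, fast fields take arbitrarily prescribed values. For types L and N, all traceless linear fields and all shears are fast.

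*Proof:* Constant fields are fast by Proposition 2. Since $A\mathbf 1=0$, an affine map applied to every node leaves the field $Ax$ unchanged. For such maps, (S1) and (S2) therefore hold with $f$ in place of $F$. We first show that $p\partial_r$, $r\partial_p$ and $p^2\partial_r$ are fast in each case.

*Type L.* By (S2), the fields $p\partial_q$, $p\partial_r$ and $q\partial_r-r\partial_q$ are fast. Modulo these, the pullbacks of $f$ by $r\mapsto r+tp$ and by $q\mapsto q+tp$ are

$$f-t(p^2\partial_q+\sigma q\partial_r),\qquad f+t\big(\sigma(p\partial_p-q\partial_q)+p^2\partial_r\big).$$

So both coefficients of $t$ are fast. A half-turn of the $(q,r)$-plane separates $p^2\partial_q$ from $q\partial_r$. A quarter-turn then gives $p^2\partial_r$ and $r\partial_q$. Hence all traceless diagonal fields are fast.

The pullback of $f$ by $\operatorname{diag}(t^{-2},t,t)$ is $t^3\sigma q\partial_p+O(1)$. Thus $\sigma q\partial_p$ is forward, and the half-turn reverses its sign. The linear fields obtained generate $\mathfrak{sl}_3$.

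*Type R.* By (S2), $r\partial_r$ and $p\partial_r$ are fast. Modulo these, the pullback of $f$ by $r\mapsto r+tp$ is $f+tZ$, where $Z=-p\partial_p+(p^2+q)\partial_r$. So $Z$ is fast. Bracketing with $r\partial_r$, and then with $p\partial_p$, shows that $p\partial_p$, $p^2\partial_r$ and $q\partial_r$ are fast.

Large dilations of $r$ and of $p$ now show, respectively, that

$$-r\partial_p\qquad\text{and}\qquad W=p\partial_q+pr\partial_r$$

are forward. The field $p\partial_r-r\partial_p$ has periodic flow, so it is fast, and so is $r\partial_p$. A half-turn of the $(p,r)$-plane reverses $W$, so $W$ is fast. Also $q\partial_p=[q\partial_r,r\partial_p]$ is fast.

*Type N.* As $t\to\pm\infty$, we have $t^{1-d}(f(x+t\xi)-f(t\xi))\to DP(\xi)x$. By (N2), all traceless linear fields are fast. By (N3), choose a basis beginning with $\xi,P(\xi)$, and call the first two coordinates $p,r$. The pullback of $f$ by $\operatorname{diag}(t,1/t,1,\dots,1)$ is $t^{d+1}p^d\partial_r+O(|t|^d)$. Both signs of $t$ are allowed, since $SL_n(\mathbb R)$ is connected. So $p^d\partial_r$ is fast, and brackets with $\partial_p$ give $p^2\partial_r$.

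*Shears.* Consider the polynomials $H(p,r)$ for which $H_p\partial_r-H_r\partial_p$ is fast. They are closed under the Poisson bracket and include $p^2$, $r^2$ and $p^3$. The forms of degree $k$ are an irreducible module over the quadratic forms, and $\{p^3,r^k\}$ is a nonzero form of degree $k+1$. By induction every $H$ occurs, so every $p^k\partial_r$ is fast.

For types L and N, pulling back by $SL_n$ gives all shears. For type R, put $\Pi=\{q=0\}$. The fast linear maps found above give all shears with $\xi\in\Pi$ and $\phi|_\Pi\ne0$.

*Interpolation.* A generic $\phi$ separates the given points. By Lagrange interpolation, sums of shears built on $\phi$ take arbitrary values in $\ker\phi$ there, or in $\ker\phi\cap\Pi$ for type R. Two generic forms therefore give arbitrary values in $\mathbb R^n$, or in $\Pi$ for type R. In the latter case, if $g$ takes values in $\Pi$, the $q$-component of $[g,W]$ equals the $p$-component of $g$. This supplies the missing direction. ∎

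*Remark 1:* Type N contains a nonempty open set for every $n\ge2$ and every even $d\ge2$. Condition (N1) is open, and it holds when the components of $P$ are linearly independent with mean zero on the unit sphere. Conditions (N2) and (N3) hold outside a proper algebraic subset. For an instance of (N2), take $DP(e_1)$ diagonal, with positive entries whose differences are distinct. Give $DP(e_2)$ nonzero off-diagonal entries, except where the identity $DP(e_2)e_1=DP(e_1)e_2$ forbids this for $d=2$.

## III. STEER A NETWORK TO A PRESCRIBED STATE

For a partition $\pi$ of the nodes, let $S_\pi$ be the space of states that are constant on each cell. Call $\pi$ *balanced* if $\{1\}$ is a cell and, for any cells $C$ and $C'$, the sum $\sum_{j\in C'}a_{ij}$ is the same for all $i\in C$. These are the almost equitable partitions of [6] that isolate the controlled node.

The field $\hat f$ is tangent to every $S_\pi$. Hence $\pi$ is balanced exactly when $S_\pi$ is invariant under (1) for every input. Intersections of such spaces are again of this kind. Each state $x$ therefore has a coarsest balanced partition $\pi(x)$ with $x\in S_{\pi(x)}$. We call it the *balanced synchrony pattern* of $x$.

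*Theorem 2:* Let the nodes be of type L, R or N, and let $c>0$ and $T>0$ be arbitrary. Some input steers (1) from $x$ at time $0$ exactly to $y$ at time $T$ if and only if $\pi(x)=\pi(y)$.

In particular, (1) is globally exactly controllable if and only if the partition into singletons is its only balanced partition.

*Proof:* For balanced $\pi$, the space $S_\pi$ is invariant in both time directions. This proves necessity.

Conversely, let $\pi(x)=\pi(y)=\pi$. The restriction of (1) to $S_\pi$ is a rooted network of the same form, whose nodes are the cells. We may therefore assume that $\pi$ is the partition into singletons.

Let $\pi_0(z)$ be the partition of the nodes by equality of their states in $z$. Let $\Omega$ be the set of states with pairwise distinct nodes.

*Step 1: approximate motion.* The space of $k$-tuples of distinct points in $\mathbb R^n$ is connected, since $n\ge2$. By Theorem 1, the local flows of fast fields have open orbits in it, so they act transitively. Thus, if $\pi_0(z)=\pi_0(z')$, some product $h$ of local flows of fast fields satisfies $h(z)=z'$. For every $\epsilon>0$ this has two consequences:

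(i) $z$ can be steered to within $\epsilon$ of $z'$ in time less than $\epsilon$;

(ii) some point within $\epsilon$ of $z$ can be steered exactly to $z'$ in time less than $\epsilon$.

For (ii), take a solution map $\Psi$ close to $h$ on a small ball about $z$. Then apply Brouwer's theorem to $w\mapsto z+w-h^{-1}(\Psi(w))$.

*Step 2: separating the nodes.* Let $\mathcal S$ be the set reachable from $x$ in time less than $T/3$. Choose $z\in\mathcal S$ so that $\pi'=\pi_0(z)$ has as many cells as possible. By maximality, a point of $\mathcal S$ close enough to a state with partition $\pi'$ also has partition $\pi'$. By (i), the points of $\mathcal S$ with partition $\pi'$ are dense in $S_{\pi'}$.

From any of them, the trajectory of a constant input stays in $\mathcal S$ for a short time, and hence in $S_{\pi'}$. So every field $F+e_1\otimes\xi$ is tangent to $S_{\pi'}$ on a dense set, and therefore everywhere. Thus $\pi'$ is balanced. Since $\pi(z)=\pi(x)$ consists of singletons, so does $\pi'$. Hence $z\in\Omega$.

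The same argument in reverse time, using (ii), gives a point of $\Omega$ that can be steered to $y$ in time less than $T/3$.

*Step 3: an open target.* Regard pairs $(\tau,X)$ as fields on $\mathbb R\times\mathbb R^{mn}$. Let $\mathcal L$ be the Lie algebra generated by the fields $(1,F+e_1\otimes\xi)$.

Every admissible pair constructed in Section II lies in $\mathcal L$. Indeed, we used only linear combinations, brackets, limits of bounded degree, and pullbacks $e^{t\operatorname{ad}X}$ by affine fields already constructed. By Theorem 1, $\mathcal L$ has full rank on $\mathbb R\times\Omega$.

Krener's theorem [18] states that, from a point where the Lie algebra has full rank, the set reachable within any given neighborhood has nonempty interior. Apply it in reverse time at the last point found in Step 2. We obtain a nonempty open set $\mathcal O\subset(T/2,T)\times\Omega$ such that, from each $(t,w)\in\mathcal O$, the state $y$ can be reached exactly at time $T$.

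*Step 4: timing.* By Step 2 we reach $z\in\Omega$ at some time $t_0<T/3$. Fix $(t_1,z_1)\in\mathcal O$. Choose $\delta=(t_1-t_0)/N$ so small that $e^{\delta F}z\in\Omega$. By Step 1, choose $h$ and $h'$ with $h(e^{\delta F}z)=z$ and $h'(z)=z_1$. The map

$$h'\circ(h\circ e^{\delta F})^N$$

sends $z$ to $z_1$. It can be approximated by inputs with duration arbitrarily close to $t_1-t_0$. We can therefore enter $\mathcal O$, and then reach $y$ at time $T$. ∎

*Remark 2:* The criterion does not involve $c$, $T$, the parameters of $f$, or any eigenvalue. To compute $\pi(x)$, start from $\pi_0(x)$, isolate node 1, and repeatedly split cells according to the sums $\sum_{j\in C'}a_{ij}$. At most $m$ rounds are needed.

## IV. PIN A NETWORK WITH AN ARBITRARILY SMALL COUPLING STRENGTH

If the only balanced partition is the one into singletons, Theorem 2 pins the network to any solution $s(t)$ in finite time. In general, two symmetric nodes that start apart can never meet. They can still be brought together asymptotically.

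Call a linear system *regular* if it has a basis of solutions $\xi_k(t)$, with dual basis $\xi_k^*(t)$, and real exponents $\lambda_k$ such that, for every $\epsilon>0$,

$$|\xi_k(t)|=O(e^{(\lambda_k+\epsilon)t}),\qquad|\xi_k^*(t)|=O(e^{(-\lambda_k+\epsilon)t}). \tag{7}$$

This is regularity in the sense of Lyapunov. Call $s(t)$ regular if it is bounded for $t\ge0$ and $\dot\xi=Df(s(t))\xi$ is regular. Equilibria and periodic orbits are regular. By Oseledets' theorem [19], so is almost every orbit of a compactly supported invariant probability measure.

*Theorem 3:* Let the nodes be of type L, R or N. Let $s(t)$ be regular, and not an equilibrium whose eigenvalues all have positive real part. Fix any $c,\varepsilon,T>0$ and any initial state. Then some input on $[0,T]$, followed by the feedback $u=-c\varepsilon(x_1-s)$, makes $x_i(t)-s(t)\to0$ exponentially for all $i$.

*Proof:* As before, we may assume that $\pi(x(0))$ consists of singletons. By Theorem 2, it suffices to find one state in $\Omega$ at time $T$ from which the feedback gives exponential convergence. Move the time origin to $T$.

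Some basis solution $\xi(t)$ of the variational equation has exponent at most zero. Otherwise the constants $\xi_k^*(t)\dot s(t)$ would all vanish by (7), and $s$ would be an equilibrium of the excluded kind.

Under the feedback, the error $y=x-\mathbf 1\otimes s$ satisfies

$$\dot y=(\tilde A\otimes I+I\otimes Df(s(t)))y+R(t,y),\qquad\tilde A=A-c\varepsilon e_1e_1^\top.$$

Here $R(t,0)=0$, and $R$ has Lipschitz constant $O(\delta)$ on $|y|\le\delta$, uniformly in $t$. As in [1], $\tilde A$ is Hurwitz: it generates a Markov chain that is killed at node 1, which the chain can reach from every state.

The linear part is regular, with a basis $y_k$ of tensor products. Denote its exponents again by $\lambda_k$. Choose $v$ with distinct entries, and put $y^0(t)=e^{t\tilde A}v\otimes\xi(t)$. This solution is a combination of basis solutions with negative exponents. Let $-\lambda$ be the largest negative exponent. Consider the Lyapunov–Perron equation

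$$y(t)=\delta y^0(t)+\sum_{\lambda_k<0}y_k(t)\int_0^ty_k^*R(\tau,y)\,d\tau-\sum_{\lambda_k\ge0}y_k(t)\int_t^\infty y_k^*R(\tau,y)\,d\tau$$

in the norm $\|y\|=\sup_{t\ge0}e^{3\lambda t/4}|y(t)|$.

By (7) with $\epsilon<\lambda/8$, the integral terms map a forcing of size $e^{-3\lambda t/2}$ to a function of size $O(e^{-3\lambda t/4})$. For small $\delta$, the right side is therefore a contraction on the ball of radius $2\delta\|y^0\|$. Its fixed point is an exponentially decaying solution with

$$y(0)=\delta\,v\otimes\xi(0)+O(\delta^2).$$

For small $\delta>0$, the nodes of this state are pairwise distinct. ∎

*Remark 3:* For linear feedback alone, an unstable target does impose a positive threshold on $c$. Theorem 3 shows that the threshold drops to zero once the same controller may first apply an arbitrarily short transient.

## V. PIN ALL NETWORKS BY THE SAME SIGNAL

The transient in Theorem 3 depends on the network and on its state. We now remove both dependences, at the cost of a small set of exceptional times. The construction is a form of vibrational control. In the network results of [20] the vibrations act on edges, whereas here they enter at one node.

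For type L, put $\kappa=(\sigma+\beta-\gamma)/3$, so that $\operatorname{div}f=-3\kappa$. With the usual parameters, $\kappa=41/9$ for the Lorenz system and $\kappa=10/3$ for the Chen system.

*Theorem 4:* Let $f$ be of type L with $\kappa>0$. Let $s:[0,\infty)\to\mathbb R^3$ be any $C^1$ curve, and let $\epsilon>0$. There exist a set $E\subset[0,\infty)$ of measure less than $\epsilon$ and an input $u(t)$ vanishing outside $E$, both depending only on $f$, $s$ and $\epsilon$, with the following property. For every $m$, every rooted $A$, every $c>0$ and every initial state, there is a constant $M$ such that

$$\max_i|x_i(t)-s(t)|\le Me^{-\kappa t}\qquad\text{for all }t\notin E.$$

*Proof:* Let $\mathcal K_k$ be the set of $k\times k$ coupling matrices with off-diagonal entries at most $k$ in which node 1 is a root through edges of weight at least $1/k$. This set is compact. Any given network lies in $\mathcal K_k$ for all large $k$, once we append nodes that receive a unit edge from node 1 and influence no other node.

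*Step 1: uniformity in $A$.* Let the coefficients of all fields be continuous functions of $A\in\mathcal K_k$. In the definition of admissibility, require one input to work for all $A$. Take limits uniformly in $A$. Proposition 1 holds with the same proof.

Let $\mathcal V$ be the closed span of the functions $A\mapsto A^je_1$. The first column of $e^A$ has a uniform positive lower bound. So the limit (2) is uniform, and $\omega$ is bounded away from zero. By Weierstrass' theorem, the closed real algebra generated by $\mathrm i\omega$ contains $\mathbf 1$, $\mathrm i\mathbf 1$ and $1/\omega$.

These are the only facts about $\omega$ used in Section II-A, so that proof applies unchanged. The fields on $\mathbb R^3$ in Section II-D do not depend on $A$. Hence constants, traceless linear fields and shears are fast uniformly on $\mathcal K_k$.

*Step 2: replacing the node dynamics.* Put $g_t(x)=\dot s(t)-\kappa(x-s(t))$. The difference $g_t-f$ is the sum of a constant, a traceless linear field and $pr\partial_q-pq\partial_r$. The last field is a sum of shears, so $g_t-f$ is uniformly fast.

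Since $e^{tA}$ is stochastic, solutions of the ideal network

$$\dot z=\hat g_t(z)+Az \tag{8}$$

contract $\max_i|z_i-s|$ by a factor at most $e^{-\kappa\tau}$ over any interval of length $\tau$.

Divide $[k,k+1]$ into $N$ equal intervals. At the start $t_j$ of each, apply the time-$1/N$ flow of $\hat g_{t_j}-\hat f$ instantly, and then follow $F$. As $N\to\infty$, this splitting scheme converges to the flow of (8). The convergence is uniform in time, in $A\in\mathcal K_k$, and on bounded sets of states. Now replace each instantaneous flow by a short burst of input, and shorten the following free motion by the same amount. Outside the bursts, the approximation remains as accurate as we wish.

*Step 3: the signal.* Put $u=0$ on $[0,1]$, and suppose $u$ has been defined on $[0,k]$. Solutions do not blow up, because $x^\top\hat P(x)=0$. For $A\in\mathcal K_k$ and $|x(0)|\le k$, the states $x(k)$ therefore form a bounded set.

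Apply Step 2 to this set, with accuracy $e^{-2\kappa k}$ and total burst length less than $2^{-k}\epsilon$. This defines $u$ on $[k,k+1]$. Let $E$ be the union of all bursts.

Fix a network and an initial state, start any appended nodes at zero, and put $D(t)=\max_i|x_i(t)-s(t)|$ over the original nodes. For all large $k$,

$$D(t)\le e^{-\kappa(t-k)}D(k)+e^{-2\kappa k}$$

for $t\in[k,k+1]\setminus E$ and for $t=k+1$. Hence $e^{\kappa k}D(k)$ is bounded, and the estimate follows. ∎

## VI. EXAMPLES

### A. Example 1

Take the undirected path on six nodes with unit weights, controlled at the second node from one end. The vector $v=(1,0,-1,-1,0,1)^\top$ satisfies $Av=-v$ and vanishes at the controlled node. The linearization about any synchronous solution therefore has the uncontrollable mode $\dot z=(Df(s)-cI)z$.

However, nodes in one cell of a balanced partition are equally far from the controlled node. The only candidates are its two neighbors, and just one of them has a further neighbor. By Theorem 2, this path of Lorenz, Chen or Rössler oscillators is globally exactly controllable at every $c>0$.

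### B. Example 2

Let node 1 drive nodes 2 and 3 with unit weights:

$$\dot x_j=f(x_j)+c(x_1-x_j),\qquad j=2,3.$$

By Theorem 2 there are exactly two reachability classes, $x_2=x_3$ and $x_2\ne x_3$.

While both nodes are within $\delta$ of an equilibrium $s$, their difference satisfies

$$\dot z=(Df(s)-cI+O(\delta))z$$

for every input. If all eigenvalues of $Df(s)$ have real part greater than $c$, a nonzero $z$ cannot tend to zero. So the exception in Theorem 3 is necessary. If at least one eigenvalue has real part greater than $c$, no controller at node 1 can make the synchronous equilibrium Lyapunov stable.

### C. Example 3

Some hypothesis on $f$ is needed. For the Chua circuit used in [1], $f(x)$ is $Jx$ plus a bounded term, where $J$ has characteristic polynomial

$$\lambda^3+\tfrac{25}{7}\lambda^2+\tfrac{55}{7}\lambda+\tfrac{1800}{49}.$$

Since $25\cdot55<1800$, the matrix $J$ has an eigenvalue with positive real part. In the network of Example 2, $\dot z$ equals $(J-cI)z$ plus a term bounded independently of the input. For small $c$, a large enough initial difference in the unstable subspace therefore diverges under every input.

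## VII. DISCUSSION

The theorems describe what is possible with unrestricted inputs. Our inputs may be very large, the states may make large brief excursions, and we give no energy bounds. In Theorem 4 the constant $M$ depends on the network and the initial state, and nothing is asserted about the error on $E$.

Theorem 3 gives pinning in the sense of convergence, as defined in [1]. It does not give Lyapunov stability, and Example 2 shows that it cannot do so in general. We leave open the least coupling strength for which some feedback at one node gives Lyapunov stability. The proofs also use that the coupling and the input act on all coordinates of a node, as in (1).

## VIII. CONCLUSION

For Lorenz, Chen, Rössler and nondegenerate polynomial nodes, the balanced synchrony pattern is the only obstacle to steering a rooted network by one controller. This turns controllability into a purely combinatorial condition, valid globally, in any time and at any coupling strength. Pinning in the sense of convergence is then possible however weak the coupling is. For Lorenz and Chen nodes, it can be achieved outside a small set of times with no knowledge of the network or its state.

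### References

[1] T. Chen, X. Liu, and W. Lu, "Pinning complex networks by a single controller," *IEEE Trans. Circuits Syst. I*, vol. 54, pp. 1317–1326, 2007.

[2] X. F. Wang and G. Chen, "Pinning control of scale-free dynamical networks," *Physica A*, vol. 310, pp. 521–531, 2002.

[3] F. Sorrentino, M. di Bernardo, F. Garofalo, and G. Chen, "Controllability of complex networks via pinning," *Phys. Rev. E*, vol. 75, 046103, 2007.

[4] Y.-Y. Liu and A.-L. Barabási, "Control principles of complex systems," *Rev. Mod. Phys.*, vol. 88, 035006, 2016.

[5] A. Rahmani, M. Ji, M. Mesbahi, and M. Egerstedt, "Controllability of multi-agent systems from a graph-theoretic perspective," *SIAM J. Control Optim.*, vol. 48, pp. 162–186, 2009.

[6] S. Zhang, M. Cao, and M. K. Camlibel, "Upper and lower bounds for controllable subspaces of networks of diffusively coupled agents," *IEEE Trans. Autom. Control*, vol. 59, pp. 745–750, 2014.

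[7] C. O. Aguilar and B. Gharesifard, "Almost equitable partitions and new necessary conditions for network controllability," *Automatica*, vol. 80, pp. 25–31, 2017.

[8] C. O. Aguilar and B. Gharesifard, "Necessary conditions for controllability of nonlinear networked control systems," in *Proc. Amer. Control Conf.*, 2014.

[9] A. J. Whalen, S. N. Brennan, T. D. Sauer, and S. J. Schiff, "Observability and controllability of nonlinear networks: The role of symmetry," *Phys. Rev. X*, vol. 5, 011005, 2015.

[10] M. Golubitsky, I. Stewart, and A. Török, "Patterns of synchrony in coupled cell networks with multiple arrows," *SIAM J. Appl. Dyn. Syst.*, vol. 4, pp. 78–100, 2005.

[11] D. Zelazo and T. Faulwasser, "Differential flatness of nonlinear consensus networks: A graph-theoretic perspective," arXiv:2611.12562, 2026.

[12] I. Sendiña-Nadal, I. Leyva, J. P. Barbot, and C. Letellier, "Flatness-based control of nonlinear complex networks," arXiv:2610.37436, 2026.

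[13] N. Cuneo and J.-P. Eckmann, "Controlling general polynomial networks," *Commun. Math. Phys.*, vol. 328, pp. 1255–1274, 2014.

[14] A. Agrachev and B. Kazandjian, "Approximate controllability on the group of volume-preserving diffeomorphisms," arXiv:2601.16939, 2026.

[15] V. Jurdjevic and I. Kupka, "Polynomial control systems," *Math. Ann.*, vol. 272, pp. 361–368, 1985.

[16] A. Agrachev and A. Sarychev, "Navier–Stokes equations: Controllability by means of low modes forcing," *J. Math. Fluid Mech.*, vol. 7, pp. 108–152, 2005.

[17] E. Andersén and L. Lempert, "On the group of holomorphic automorphisms of $\mathbb C^n$," *Invent. Math.*, vol. 110, pp. 371–388, 1992.

[18] A. J. Krener, "A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems," *SIAM J. Control*, vol. 12, pp. 43–52, 1974.

[19] V. I. Oseledets, "A multiplicative ergodic theorem," *Trans. Moscow Math. Soc.*, vol. 19, pp. 197–231, 1968.

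[20] Y. Qin, F. Pasqualetti, D. S. Bassett, and M. van Gerven, "Vibrational control of complex networks," arXiv:2408.08263, 2024.
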